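\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\supp}{supp}

\title{\bf Nonlocal evolution equations of $p$-Laplacian type in $\ren$. Fundamental solutions\\ and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p>2$, finite-mass solutions of the evolution fractional $p$-Laplacian equation are known to approach a self-similar fundamental solution. We replace the power in the equation by any continuous, odd, monotone nonlinearity that varies regularly at zero with index $p-1$, and the fractional kernel by an arbitrary symmetric jump measure. We find necessary and sufficient conditions on the measure for the solutions to have a scaling limit in $L^1$, and we identify all the limits. They are the fundamental solutions of the anisotropic fractional and local $p$-Laplacian equations. Convergence is uniform for a wide class of data, even for atomic measures. We construct the fractional fundamental solution for every nondegenerate spectral measure and compute its exact tail.
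\end{abstract}

\section{Introduction. The problem}

We study the long-time behaviour of the solutions of
\begin{equation}\label{eq}
\partial_tu(x,t)+P.V.\int_{\ren}\Phi\big(u(x,t)-u(x+z,t)\big)\,\nu(dz)=0,\qquad u(\cdot,0)=u_0\in L^1(\ren),
\end{equation}
in dimensions $N\ge1$. An exponent $p>2$ is fixed, $\Psi(a)=\int_0^a\Phi$, and two hypotheses are in force throughout.
\begin{itemize}
\item[(H1)] $\Phi$ is continuous, odd, nondecreasing and positive on $(0,\infty)$, and $\Phi(\lambda a)/\Phi(a)\to\lambda^{p-1}$ as $a\downarrow0$ for every $\lambda>0$.
\item[(H2)] $\nu\ge0$ is a symmetric Borel measure on $\ren\setminus\{0\}$ with $\int\Psi(\min\{1,|z|\})\,d\nu<\infty$.
\end{itemize}
The second one only serves to give test functions a finite energy. The model case is
$$
\Phi(a)=\Phi_*(a):=|a|^{p-2}a,\qquad \nu=|z|^{-N-sp}dz,\qquad 0<s<1.
$$
For this case V\'azquez \cite[Theorems 1.1 and 1.2]{V1} constructed a unique self-similar solution of each mass $M>0$,
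\begin{equation}\label{ss}
U_M(x,t)=t^{-\alpha}F_M(xt^{-\beta}),\qquad \alpha=N\beta,\quad\beta=\frac1{N(p-2)+sp}.
\end{equation}
Its profile is radial, decreasing, and comparable to $|x|^{-N-sp}$ at infinity. He proved that $\|u(t)-U_M(t)\|_1$ and $t^\alpha\|u(t)-U_M(t)\|_\infty$ tend to zero for every solution of mass $M$. He also asked what remains true for non-homogeneous $\Phi$, and reported numerical evidence that $|x|^{N+sp}F_M(x)$ has a limit. We address both questions, and we determine exactly the measures $\nu$ for which an asymptotic theorem of this kind holds.

\subsection{Precedents and related equations}

The results of \cite{V1} were carried over to $2N/(N+s)<p<2$ in \cite{V2}. The local $p$-Laplacian is treated in \cite{KV}. The barriers and reflection arguments of \cite{V1,V2} use the explicit radial kernel and the homogeneity of $\Phi$. Well-posedness for other nonlinearities is studied in \cite{KKK}. For integrable kernels see \cite{AMRT,BS}; the first of these works also obtains the local equation by concentrating the kernel.

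For the nonlocal filtration equation $u_t+\mathcal L\varphi(u)=0$, convergence to a Barenblatt solution is proved in \cite{PQR,PQRC} when $\varphi$ is asymptotically a power and the kernel is comparable and asymptotic to the fractional one.

Necessary and sufficient conditions are classical in the linear case, where they form the theory of domains of attraction of stable laws \cite{GK,Rv}, completed by Stone's local limit theorem \cite{St}. Our results are a nonlinear version of that theory. We know of no earlier one for equations of $p$-Laplacian type.

\subsection{Outline of the paper and main results}

We call $\nu_*$ a {\sl stable measure} of order $sp$, $0<s<1$, if in polar coordinates
\begin{equation}\label{stable}
\nu_*=r^{-1-sp}\,dr\,\varpi(d\omega),
\end{equation}
where $\varpi\ge0$ is a finite even measure on the unit sphere whose support spans $\ren$. It may be singular, as for a sum of one-dimensional fractional $p$-Laplacians. Let $\T$ be the set of Lipschitz functions that vanish near the origin and are constant near infinity.

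\begin{theorem}\label{thm1}
Let $\Phi=\Phi_*$ and let $\nu=\nu_*$ be any stable measure of order $sp$. For every $M>0$, equation \eqref{eq} has exactly one solution for $t>0$ of the form \eqref{ss} with an integrable profile of mass $M$. We have $F_M(x)=M^{sp\beta}F(M^{-(p-2)\beta}x)$, where $F$ is continuous, positive and vanishes at infinity. Moreover,
\begin{equation}\label{tail}
\lim_{L\to\infty}L^{sp}\int F(x)\,\varphi(x/L)\,dx=c_*\int\varphi\,d\nu_*\quad(\varphi\in\T),\qquad c_*=\frac1{sp\beta}\int F^{p-1}dx .
\end{equation}
In the model case, $F(x)\sim c_*|x|^{-N-sp}$ as $|x|\to\infty$.
\end{theorem}

We turn to a general pair $(\Phi,\nu)$. Put $D_Rf(x)=R^Nf(Rx)$. Given a positive function $h$, define
\begin{equation}\label{resc}
\Phi_R(a)=\frac{\Phi(R^{-N}a)}{\Phi(R^{-N})},\qquad \nu_R(E)=\frac{\nu(RE)}{h(R)},\qquad T(R)=\frac1{R^N\Phi(R^{-N})h(R)},
\end{equation}
and $\Psi_R(a)=\int_0^a\Phi_R$. Then $v_R(\tau)=D_Ru(T(R)\tau)$ solves \eqref{eq} for the pair $(\Phi_R,\nu_R)$. Our conditions are the following, with limits taken as $R\to\infty$.
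\begin{itemize}
\item[(A$_s$)] ($0<s<1$) For some $h$ and some stable measure $\nu_*$ of order $sp$, we have $\int\varphi\,d\nu_R\to\int\varphi\,d\nu_*$ for all $\varphi\in\T$.
\item[(A$_1$)] For some $h$, we have $\int\varphi\,d\nu_R\to0$ for all $\varphi\in\T$, and $\frac12\int_{|z|\le1}\Psi_R(\xi\cdot z)\,d\nu_R\to W(\xi)\in(0,\infty)$ for all $\xi\ne0$.
\item[(NL)] The support of $\nu$ is not contained in a proper closed subgroup of $\ren$.
\end{itemize}
For $s<1$ the {\sl limit equation} is that of Theorem \ref{thm1}. For $s=1$ it is $u_t=\operatorname{div}\big((\nabla W)(\nabla u)\big)$, and the profile in \eqref{ss} is of Barenblatt type:
\begin{equation}\label{bar}
F_M=\big[q\,(C_M-P)_+\big]^{1/q},\qquad q=\frac{p-2}{p-1},\quad P=\beta^{1/(p-1)}W^*.
\end{equation}
Here $W^*$ is the Legendre transform and $C_M$ is fixed by the mass. In all cases we set $F_0=0$ and $F_{-M}=-F_M$.

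Let $\mathcal W$ be the space of continuous $g$ with $\int\max_{|y|\le1}|g(x+y)|\,dx<\infty$. We call $u_0$ {\sl directly Riemann integrable} if it lies between two functions of $\mathcal W$ whose integrals are arbitrarily close.

\begin{theorem}\label{thm2}
Assume {\rm(NL)}, and {\rm(A$_s$)} for some $s\in(0,1]$. Let $R(t)\to\infty$ satisfy $T(R(t))\sim t$. Then for every $u_0\in L^1(\ren)$, of any sign, with $\int u_0=M$,
\begin{equation}\label{conv}
R(t)^N\,u(R(t)\,\cdot\,,t)\longrightarrow F_M\quad\text{in }L^1(\ren)\text{ as }t\to\infty .
\end{equation}
The convergence also holds in $L^\infty(\ren)$ in each of the following cases:

{\rm(a)} $u_0$ is directly Riemann integrable;

{\rm(b)} $\nu$ dominates some stable measure on $B_1$, and $u(t_0)$ is bounded for some $t_0\ge0$.
\end{theorem}

In the model case (b) always holds, by \eqref{smooth}, and $R(t)=t^\beta$. So the asymptotic theorem of \cite{V1} is included. If we keep the fractional kernel and take $\Phi(a)\sim a^{p-1}|\log a|^k$ as $a\downarrow0$, the profile is the same and $R(t)=\big(t(\alpha\log t)^k\big)^\beta$. The theorem also covers the atomic measure on the line with masses $|n|^{-1-sp}$ at the integers $n\neq0$ and unit masses at $\pm\sqrt2$.

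The conditions on $\nu$ cannot be weakened. In the next result nothing is assumed about the shape of the limit or the speed of spreading.

\begin{theorem}\label{thm3}
Suppose that for one datum $0\le u_0\in C_c(\ren)$, $u_0\not\equiv0$, there is a function $r(t)\to\infty$ such that $D_{r(t)}u(t)$ converges in $L^1(\ren)$. Then {\rm(A$_s$)} holds for some $s\in(0,1]$. If this happens for every such datum, then {\rm(NL)} holds as well.
\end{theorem}

Hence all solutions have a scaling limit if and only if (NL) and one of the conditions (A$_s$) hold. The limits are then the profiles $F_M$, up to dilation.

Section \ref{sec2} contains the basic theory. Section \ref{sec3} gives the bounds that replace barriers and regularity estimates. Theorem \ref{thm1} is proved in Sections \ref{sec4} and \ref{sec5}, Theorem \ref{thm2} in Section \ref{sec6}, and Theorem \ref{thm3} in Section \ref{sec7}.

\medskip
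\noindent{\sc Notations.} We write $\sigma=sp$, $\delta f=\delta_zf(x)=f(x+z)-f(x)$, $d\mu=dx\,\nu(dz)$, $\chi_L(z)=\min\{1,|z|/L\}$ and $\varphi_L=\varphi(\cdot/L)$. We put
$$
I_L=\int\Psi(\chi_L)\,d\nu,\qquad\Lambda_R=\int\Psi_R(\chi_1)\,d\nu_R .
$$
The sign $\sim$ means that the quotient tends to $1$. The standard facts on regular variation that we use are in \cite[Chapter 1]{BGT}.

\section{Basic theory}\label{sec2}

\subsection{Existence and uniqueness}

The functional $\J(f)=\frac12\iint\Psi(\delta f)\,d\mu$ is convex, lower semicontinuous and densely defined in $L^2$. For $u_0\in L^1\cap L^\infty$, the solution of \eqref{eq} is by definition its gradient flow \cite{Br}.

Truncation at the levels $\pm A$ does not increase $\J$. Hence the resolvents and the flow preserve the set $\{|f|\le A\}$, and on that set they depend only on $\Phi|_{[-2A,2A]}$. When studying a bounded solution we may therefore modify $\Phi$ for large arguments, as in \cite{PQR}. {\sl From now on $\Phi$ is a multiple of $\Phi_*$ near infinity.} Potter's bounds then give, for every $0<\ve<\min\{1,p-2\}$ and $p_\pm=p\pm\ve$,
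\begin{equation}\label{pot}
\Phi(\lambda a)\le K_\ve\max\{\lambda^{p_--1},\lambda^{p_+-1}\}\,\Phi(a)\qquad\text{for all }a,\lambda>0 .
\end{equation}
Changing $\lambda$ into $1/\lambda$ gives a lower bound with the minimum. The same bounds hold for $\Psi$ with exponents $p_\pm$, and $\Psi(a)\le a\Phi(a)\le C\Psi(a)$. We are free to take $\ve$ as small as needed.

Thus $\V=\{f\in L^2:\J(f)<\infty\}$ is a vector space containing the Lipschitz functions with compact support. The solution is locally Lipschitz in $t>0$ with values in $L^2$. It satisfies $\J(u(t))\le\|u_0\|_2^2/2t$ and, for a.e. $t$,
\begin{equation}\label{weak}
\int u_t\,\varphi\,dx=-\E(u,\varphi):=-\frac12\iint\Phi(\delta u)\,\delta\varphi\,d\mu\qquad(\varphi\in\V).
\end{equation}
Testing with monotone Lipschitz functions of the difference of two solutions shows that the flow is order preserving and contractive in every $L^r$, $1\le r\le\infty$. Solutions with $L^1$ data are defined by density. The flow commutes with translations, so it preserves moduli of continuity in $x$.

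\subsection{Flux estimate and mass conservation}

Define $\theta\in(0,1)$ by $(1-\theta)(p_--1)=1$, and let $v^\theta$ denote the odd power. If $|v|\le A$, $\bar v=\max\{|v(x)|,|v(x+z)|\}$, $b\ge0$ and $0<\eta\le1$, then
\begin{equation}\label{young}
|\Phi(\delta v)|\,b\le\eta\,\Phi(\delta v)\,\delta(v^\theta)+C\eta^{-p}\,\bar v\,\Psi(b).
\end{equation}
This is clear if $b\le\eta|\delta(v^\theta)|$. Otherwise, the inequality $|\delta(v^\theta)|\ge\theta\bar v^{\theta-1}|\delta v|$ gives $|\delta v|\le b\,\bar v^{1-\theta}/(\theta\eta)$, and \eqref{pot} applies. Here and in the next lemma, $C$ depends only on $A,p,\ve,K_\ve$.

\begin{lemma}\label{flux}
Let $v$ be a solution with $\|v(0)\|_1+\|v(0)\|_\infty\le A$. Let $b=b(z)\ge0$ and $I=\int\Psi(b)\,d\nu$. Then
$$
\int_0^1\E(v,v^\theta)\,dt\le C,\qquad\int_0^1\!\!\iint|\Phi(\delta v)|\,b\,d\mu\,dt\le C\big(I^{1/(p+1)}+I\big).
$$
\end{lemma}

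\begin{proof}
Test with $g_j(v)$, where $g_j(0)=0$ and $g_j'(a)=\min\{j,\theta|a|^{\theta-1}\}$. Monotone convergence bounds the first integral by $\int|v(0)|^{1+\theta}$. For the second, integrate \eqref{young} with $\eta=\min\{1,I^{1/(p+1)}\}$.
\end{proof}

With $b=\chi_1$, a cutoff and dominated convergence now give
\begin{equation}\label{weak2}
\int\big(v(t_2)-v(t_1)\big)\varphi\,dx=-\int_{t_1}^{t_2}\E(v,\varphi)\,dt\qquad\text{for all bounded Lipschitz }\varphi .
\end{equation}
In particular, mass is conserved. Since $|\delta_z\chi_L|\le\chi_L(z)$, for $t\le1\le L$ we obtain
\begin{equation}\label{tight}
\Big|\int\big(v(t)-v(0)\big)\chi_L\Big|\le C\big(I_L^{1/(p+1)}+I_L\big),\qquad I_L\le L^{-1/2}I_1+\Psi(1)\,\nu(|z|>\sqrt L).
\end{equation}
The second inequality holds by convexity, because $\chi_L\le L^{-1/2}\chi_1$ for $|z|\le\sqrt L$. Comparison with the data $\pm|v(0)|$ controls the tails of signed solutions too. It follows that solutions are continuous in time with values in $L^1$.

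\subsection{Scaling transformations}

All the $\Phi_R$ satisfy $\Phi_R(1)=1$ and \eqref{pot} with the same constant. By (H1) and \eqref{pot}, as $R\to\infty$,
\begin{equation}\label{unif}
\Phi_R(ab)=\Phi_R(b)\big(\Phi_*(a)+o(1)a\big),\qquad\Psi_R(ab)=\Psi_R(b)\big(|a|^p+o(1)a^2\big),
\end{equation}
uniformly for $0<b\le1$ and bounded $a$. Since $\Phi_{\lambda R}(a)=\Phi_R(\lambda^{-N}a)/\Phi_R(\lambda^{-N})$, for $\lambda\ge1$ we also have
\begin{equation}\label{two}
C^{-1}\lambda^{-2N\ve}\le\frac{\Psi_{\lambda R}}{\Psi_R}\le C\lambda^{2N\ve},\qquad\frac{\Psi_{\lambda R}}{\Psi_R}\to1\text{ uniformly on }(0,1]\text{ for fixed }\lambda .
\end{equation}
Our a priori bounds will use only the following condition, which is analogous to Feller's stochastic compactness \cite{Fe}. For all large $R$ and all unit vectors $e$,
\begin{equation}\label{C}
\Lambda_R\le C,\qquad\int\Psi_R(\min\{1,|z\cdot e|\})\,d\nu_R\ge c>0,\qquad\lim_{L\to\infty}n(L)=0,
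\end{equation}
where $n(L)=\limsup_{R\to\infty}\nu_R(|z|>L)$.

\begin{lemma}\label{rv}
Condition {\rm(A$_s$)} implies \eqref{C} and that $h$ varies regularly with index $-\sigma$. If $s<1$, then
\begin{equation}\label{small}
\lim_{\eta\to0}\limsup_{R\to\infty}\int_{|z|\le\eta}\Psi_R(|z|)\,d\nu_R=0,
\end{equation}
and this does not use the spanning property of $\varpi$. If $s=1$, then $W(\xi)=\frac1{2p}\int|\xi\cdot\omega|^p\,\varpi(d\omega)$ for some $\varpi$ as in \eqref{stable}.
\end{lemma}

\begin{proof}
Let $s<1$. Then $\nu(|z|>\lambda R)/h(R)\to\lambda^{-\sigma}\nu_*(|z|>1)$, which gives the regular variation. By \eqref{pot} and (H2), the region $|z|\le1/R$ contributes to \eqref{small}
$$
\frac{R^N}{\Phi(R^{-N})h(R)}\int_{|z|\le1}\Psi(R^{-N-1}|z|)\,d\nu\le CR^{\sigma-p+(2N+2)\ve}.
$$
A shell $r<|z|\le2r$ with $1/R\le r\le1$ contributes at most $Cr^{p-\sigma-2\ve}$, by Potter's bounds for the tail of $\nu$. For small $\ve$ this proves \eqref{small}. Then \eqref{C} follows from (A$_s$) and \eqref{unif}.

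Let $s=1$, and let $\varpi_R$ be the image of $p\Psi_R(|z|)1_{\{|z|\le1\}}\nu_R$ under $z\mapsto z/|z|$. These measures are bounded, because $\Psi_R(|z|)\le C\sum_i\Psi_R(z_i)$. By \eqref{unif}, $\frac1{2p}\int|\xi\cdot\omega|^pd\varpi_R\to W(\xi)$ locally uniformly. This gives the formula for $W$ and \eqref{C}. Finally, for $|\xi|=1\le\lambda$,
$$
\frac{h(\lambda R)}{h(R)}\int_{|z|\le1}\Psi_{\lambda R}(\xi\cdot z)\,d\nu_{\lambda R}=\int_{|z|\le\lambda}\Psi_{\lambda R}(\xi\cdot z/\lambda)\,d\nu_R\to2W(\xi/\lambda)
$$
by \eqref{two}. Hence $h(\lambda R)/h(R)\to\lambda^{-p}$.
\end{proof}

Under (A$_s$), $T$ therefore varies regularly with index $1/\beta$. Changing $h$ by a factor $1+o(1)$, we assume in that case that $T$ is continuous and increasing. Let $\J_R$ and $S^R_\tau$ be the energy and the flow of $(\Phi_R,\nu_R)$. Let $\J_*$ and $S^*_\tau$ be those of the limit equation, with $\J_*(f)=\int W(\nabla f)$ if $s=1$.

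\begin{lemma}\label{mosco}
Under {\rm(A$_s$)}, $S^R_\tau f\to S^*_\tau f$ in $L^1$ for every $f\in L^1$, locally uniformly in $\tau\ge0$. If {\rm(A$_1$)} holds along a sequence of values of $R$, the conclusion holds along that sequence.
\end{lemma}

\begin{proof}
Mosco convergence of densely defined, convex, lower semicontinuous functionals on a Hilbert space implies locally uniform convergence of their gradient flows; see \cite[Theorem 3.66]{At} and \cite[Th\'eor\`eme 3.16]{Br}. We check Mosco convergence in $L^2$.

Let $f\in L^2$, let $\rho$ be a mollifier, and put $g=\rho*f$. By \eqref{unif},
$$
\J_R(g)=\frac12\int k(z)\,\Psi_R(\chi_1)\,d\nu_R+o(1),\qquad k(z)=\|\delta_zg\|_p^p\big/\chi_1(z)^p .
$$
The function $k$ is bounded and continuous, has a limit at infinity, and $k(r\omega)\to\|\omega\cdot\nabla g\|_p^p$ uniformly as $r\to0$. So $\J_R(g)\to\J_*(g)$, by (A$_s$) and Lemma \ref{rv}. Mollification does not increase any of the energies, so a diagonal choice of $\rho$ gives a recovery sequence for $f$.

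If $f_R\rightharpoonup f$, then $\rho*f_R\to g$ in $C^1_{\rm loc}$. The same computation, restricted to bounded sets of $(x,z)$, gives $\liminf\J_R(f_R)\ge\liminf\J_R(\rho*f_R)\ge\J_*(g)$. Now let $g\to f$ and use lower semicontinuity.

For $f\in L^1\cap L^\infty$, \eqref{tight} upgrades the convergence of the flows from $L^2$ to $L^1$. The general case follows by contraction.
\end{proof}

\section{Boundedness and compactness}\label{sec3}

In this section we assume \eqref{C} and take $R$ large. Let $\Theta(a)=\int_0^{|a|}\min\{b^{p_--1},b^{p_+-1}\}\,db$. This function is convex, $\Theta(a)/a^2$ increases with $|a|$, and $\Psi_R(ab)\ge c\,\Theta(a)\Psi_R(b)$.

\subsection{Chains of jumps}

For a singular $\nu$ the energy need not control a given translation. It does control a nearby one.

\begin{lemma}\label{chain}
There are $r_1,\gamma,C>0$ such that, with $\varrho=r_1/R$, the following holds for all $f\in L^2$.

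{\rm(i)} If $|y|\le N$, there is $y'$ with $|y-y'|\le\varrho$ and $\int\Theta(\delta_{y'}f)\le C|y|^{N\gamma}\J_R(f)$.

{\rm(ii)} If $f$ vanishes outside $E$ and $|E+\overline B_\varrho|\le V\le1$, then $\int\Theta(f)\le CV^\gamma\J_R(f)$.

\noindent If $\nu$ dominates a stable measure on $B_1$, we may take $\varrho=0$.
\end{lemma}

\begin{proof}
We have $\Lambda_{\lambda R}\,h(\lambda R)/h(R)=\int\Psi_{\lambda R}(\chi_\lambda)\,d\nu_R$, and $c\le\Lambda_{\lambda R}\le C$. By \eqref{two}, the integral is bounded above and below when $\lambda\ge1$ is bounded. By \eqref{two}, \eqref{tight} and \eqref{C}, its upper limit in $R$ tends to $0$ as $\lambda\to\infty$. Iterating with one large $\lambda$, we find $r_0$ and $\gamma>0$, the latter independent of $\ve$, such that
\begin{equation}\label{hdec}
h(2R)\ge c\,h(R),\qquad h(\lambda R)\le C\lambda^{-2N\gamma}h(R)\qquad(\lambda\ge1,\ R\ge r_0).
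\end{equation}
We take $2\ve\le\gamma$. Next let $\Gamma(e)=\{|z|\le L_0,\ z\cdot e\ge2c_0|z|\}$. In the second inequality of \eqref{C}, the region $|z|>L_0$ contributes little if $L_0$ is large. The region $|z|\le L_0$, $|z\cdot e|<2c_0|z|$ contributes at most $2c_0L_0\Lambda_R$. By symmetry, for small $c_0$ and after increasing $r_0$,
$$
\int_{\Gamma(e)}\Psi_r(\chi_1)\,d\nu_r\ge c\qquad(r\ge r_0,\ |e|=1).
$$

(i) Put $r_1=r_0L_0/c_0$. Let $y=|y|e$ with $\varrho\le|y|\le N$, and set $t=c_0|y|/L_0\le1$ and $r=tR\ge r_0$. By \eqref{hdec}, $\int_{t\Gamma(e)}\Psi_r(\chi_t)\,d\nu_R\ge c\,h(r)/h(R)\ge ct^{-2N\gamma}$. Hence some $z\in t\Gamma(e)$ satisfies
$$
\int\Psi_R(\delta_zf)\,dx\le Ct^{2N\gamma}\,\Psi_r(\chi_t(z))\,\J_R(f).
$$
Let $k=\lfloor c_0|y|/|z|\rfloor\ge1$. Then $\chi_t(z)\le L_0/k$, so \eqref{two} gives
$$
\Psi_R(a)\ge ct^{2N\ve}\,\Theta(ka)\Psi_r(1/k)\ge ct^{N\gamma}\,\Theta(ka)\Psi_r(\chi_t(z)).
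$$
By convexity and the definition of $\Gamma(e)$, the step $\zeta=kz$ satisfies
\begin{equation}\label{step}
\int\Theta(\delta_\zeta f)\le\int\Theta(k\,\delta_zf)\le C|y|^{N\gamma}\J_R(f),\qquad|y-\zeta|\le\vartheta|y|,
\end{equation}
with $\vartheta=(1-c_0^2)^{1/2}$. Repeat this with $y-\zeta$ in place of $y$ until the remainder is shorter than $\varrho$. Let $y'=\sum\zeta_j$ be the sum of the steps; it is $0$ if $|y|<\varrho$. Convexity with the weights $\lambda_j=1/((j+1)(j+2))$ gives
$$
\int\Theta(\delta_{y'}f)\le\sum_j\lambda_j^{1-p_+}\int\Theta(\delta_{\zeta_j}f)\le C\sum_j\lambda_j^{1-p_+}\vartheta^{jN\gamma}|y|^{N\gamma}\J_R(f),
$$
which proves (i).

Suppose that $\nu$ dominates on $B_1$ a stable measure of order $\tilde\sigma$. We may assume $N\gamma\le\tilde\sigma$. Every ball $B_1(e)$, $|e|=1$, meets the support of that measure. By compactness of the sphere and \eqref{hdec}, there is $\vartheta<1$ such that
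$$
\nu_R(B_{\vartheta|y|}(y))\ge c(R|y|)^{-\tilde\sigma}/h(R)\ge c|y|^{-N\gamma}\qquad\text{for }|y|\le1/(2R).
$$
For such $y$ a single jump satisfies \eqref{step}. The chain can be continued indefinitely, and Fatou's lemma gives (i) with $y'=y$. For general $y$, split the remainder $y-y'$ into at most $2r_1+1$ equal vectors of this size.

(ii) Let $|B_r|=2V$, so that $r\le N$. By averaging, there is $y\in B_r$ such that the points $x$ with $x+y\notin E+\overline B_\varrho$ carry at least half of $\int\Theta(f)$. At these points $f(x+y')=0$. Now apply (i).
\end{proof}

\subsection{Upper bounds}

Part (ii) involves a thickened support, whereas energy estimates control only the support itself. We deal with this by running De Giorgi's iteration on a sequence of different solutions. The use of Lipschitz obstacles is taken from \cite{CCV}.

\begin{lemma}\label{dg}
Let $w_j$, $j\ge0$, be bounded functions on $\ren\times[\tau_0,\tau_0+d]$, locally Lipschitz in $\tau>\tau_0$ with values in $L^2$, and continuous in $x$ if $\varrho>0$. Assume that, for some $\kappa\in(0,1]$,
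\begin{align}
&w_{j+1}(x,\tau)\le w_j(x+y,\tau)&&\text{for }|y|\le2^{-j-1}\kappa\varrho,\label{nest}\\
&\tfrac d{d\tau}\|f\|_2^2+c_1\J_R(f)\le C_1|\{f>0\}|&&\text{for all }f=(w_j-l)_+,\ l>0.\label{cac}
\end{align}
For every $k>0$ there is $m>0$, depending on $k,d,\kappa,c_1,C_1$ but not on $R$ or $l>0$, such that
$$
\sup_\tau|\{w_0(\tau)>l\}|\le m\quad\Longrightarrow\quad\inf_jw_j(\tau_0+d)\le l+k\ \text{ a.e.}
$$
\end{lemma}

\begin{proof}
Put $l_j=l+k(1-2^{-j})$ and $\tau_j=\tau_0+d(1-2^{-j})$. It suffices to prove by induction that $|\{w_j>l_j\}|\le mB^{-j}$ for $\tau\ge\tau_j$, with a suitable $B>1$.

Let $f=(w_{j+1}-l_j)_+$. The ball $\overline B_\varrho$ is covered by $C2^{jN}$ balls of radius $2^{-j-1}\kappa\varrho$. So \eqref{nest} gives $|\{f>0\}+\overline B_\varrho|\le V:=C2^{jN}mB^{-j}$ for $\tau\ge\tau_j$. Put $Y=\|f\|_2^2/V$. The set $\{f^2\ge Y/2\}$ carries at least half of $\int f^2$, whence $\int\Theta(f)\ge cV\Theta(\sqrt Y)$. If $V\le1$, Lemma \ref{chain} and \eqref{cac} give
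$$
Y'\le C_1-cV^{-\gamma}\Theta(\sqrt Y).
$$
Let $Y_0=V^{\gamma/p_+}$. For $Y\ge Y_0$ the last term has size at least $cV^{-\gamma/2}$, and it absorbs $C_1$ when $V$ is small. Since $p_->2$, $Y$ falls below $Y_0$, and stays there, after a time at most
$$
CV^\gamma\int_{Y_0}^\infty\frac{dY}{\Theta(\sqrt Y)}\le CV^{\gamma/2}.
$$
If this time is less than $2^{-j-1}d$, then $|\{w_{j+1}>l_{j+1}\}|\le4^{j+1}k^{-2}V^{1+\gamma/p_+}$ for $\tau\ge\tau_{j+1}$. Choose $B$ large and then $m$ small. All the smallness conditions then hold for every $j$, and the last bound is at most $mB^{-j-1}$.
\end{proof}

Condition \eqref{cac} holds for $w=v-\phi$, where $v$ is a bounded solution for $(\Phi_R,\nu_R)$ and $\phi(x)$ is Lipschitz with compact support. To see this, test with $f$. Where $|\delta w|\ge2|\delta\phi|$ we have $\Phi_R(\delta v)\,\delta f\ge c\Psi_R(\delta f)$. Elsewhere both sides are $O(\Psi_R(\chi_1(z)))$, and they vanish unless $f(x)>0$ or $f(x+z)>0$. Thus $C_1$ depends on $\phi$ only through $\|\phi\|_{W^{1,\infty}}$.

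To obtain \eqref{nest}, let $g\in\mathcal W$ and define
\begin{equation}\label{env}
g_j(x)=\max_{|y|\le2^{-j}\kappa r_1}g(x+y),\qquad v^j(\tau)=S^R_\tau D_Rg_j .
\end{equation}
The $v^j$ are continuous in $x$. They satisfy \eqref{nest} by comparison and translation invariance.

\begin{proposition}\label{decay}
If $0\le u_0\in C_c(\ren)$, then $\|v_R(\tau)\|_\infty\le C$ for all $\tau\ge1/2$ and all large $R$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{dg} on $[0,1/2]$ to $w_j=v^j\ge v_R$, with $g=u_0$, $\kappa=k=1$ and $l>\|g_0\|_1/m$.
\end{proof}

For the pair $(\Phi_*,\nu_*)$ we can take $h(R)=R^{-\sigma}$ and $\varrho=0$. The difference of two solutions satisfies \eqref{cac}, since $(\Phi_*(a)-\Phi_*(b))(a-b)\ge c|a-b|^p$. With $l=k=d=1$, the lemma shows that $\|f-g\|_1\le m$ implies $\|S_1^*f-S_1^*g\|_\infty\le2$. The scalings $u\mapsto au(bx,a^{p-2}b^\sigma t)$ and density then give
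\begin{equation}\label{smooth}
\|S^*_tf-S^*_tg\|_\infty\le Ct^{-\alpha}\|f-g\|_1^{\sigma\beta}\qquad(f,g\in L^1).
\end{equation}
Estimates of this type are known in the model case, see \cite{CH}.

\subsection{Compactness of the rescaled orbits}

\begin{proposition}\label{comp}
Assume {\rm(A$_s$)} and {\rm(NL)}, and let $u_0\in L^1$. Then every sequence $v_{R_n}(1)$ with $R_n\to\infty$ is relatively compact in $L^1$.
\end{proposition}

\begin{proof}
By contraction we may take $u_0\in C_c$.

(i) {\sl Tails.} By comparison we may assume here that $u_0\ge0$. By \eqref{tight} and \eqref{hdec}, $\int\Psi_r(\chi_L)\,d\nu_r$ is bounded by a negative power of $L$, uniformly for $r\ge r_0$. Let $r=2^jr_0\le R$, with $r_0$ large. In the variables of $v_r$, the interval $[T(r),T(2r)]$ has bounded length, and the solution is bounded by Proposition \ref{decay}. So \eqref{tight} shows that $\int u\chi_{LR}$ oscillates on this interval by at most $C(r/LR)^{\gamma'}$, for some $\gamma'>0$. Summing over $j$,
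$$
\int v_R(1)\chi_L\le\int u(T(r_0))\chi_L+CL^{-\gamma'}.
$$
The right-hand side does not depend on $R$ and tends to $0$ as $L\to\infty$.

(ii) {\sl Translations.} Write $v=v_R(1)$. We have $\J_R(v)\le\|v_R(1/2)\|_2^2\le C$. By (i) and Jensen's inequality there is a modulus $\omega$, independent of $R$, such that $\|\delta_yv\|_1\le\omega\big(\int\Theta(\delta_yv)\big)$ for $|y|\le1$.

As $t\to\infty$, $\|\delta_zu(t)\|_1$ decreases to a limit $d(z)$, which is even, subadditive and continuous. Moreover,
$$
\iint\Theta(\delta_{z/R}v)\,dx\,\nu(dz)\le Ch(R)\J_R(v)\to0,\qquad\|\delta_{z/R}v\|_1=\|\delta_zu(T(R))\|_1 .
$$
By Fatou's lemma, $d=0$ $\nu$-a.e. The zero set of $d$ is a closed subgroup, so $d\equiv0$ by (NL). By Dini's theorem the convergence to $d$ is locally uniform. Lemma \ref{chain} now gives, for $|y|\le1/2$,
$$
\|\delta_yv\|_1\le\omega(C|y|^{N\gamma})+\sup_{|z|\le r_1}\|\delta_zu(T(R))\|_1=\omega(C|y|^{N\gamma})+o(1).
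$$
The Kolmogorov--Riesz criterion applies.
\end{proof}

\section{The fundamental solution}\label{sec4}

The limit flow satisfies $S^*_\tau D_\lambda=D_\lambda S^*_{\lambda^{1/\beta}\tau}$. Therefore the maps
$$
\Sigma_\lambda=D_\lambda S^*_{\lambda^{1/\beta}-1},\qquad\lambda\ge1,
$$
satisfy $\Sigma_\lambda\Sigma_{\lambda'}=\Sigma_{\lambda\lambda'}$. They are contractions of $L^1$ that preserve order and mass. Their common fixed points are exactly the integrable profiles of self-similar solutions \eqref{ss}.

\begin{proposition}\label{attr}
Let $0<s\le1$. For each $M$ there is exactly one common fixed point $F_M$ of mass $M$. As $\lambda\to\infty$, $\Sigma_\lambda f\to F_M$ in $L^1$, uniformly on compact sets of functions of mass $M$.
\end{proposition}

The uniformity follows from contractivity, so it is enough to consider a single $f$.

\subsection{The case $0<s<1$}

We use the Lyapunov functional of \cite{V1} and the invariance principle for contraction semigroups \cite{DS}.

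(i) {\sl Strict contraction.} Let $u_1,u_2$ be bounded solutions with equal mass, let $w=u_1-u_2$, and suppose that $\|w(t)\|_1$ is constant. Test with $\min\{1,jw_+\}$ and let $j\to\infty$. Fatou's lemma gives
$$
\int_0^1\!\!\iint\big[\Phi_*(\delta u_1)-\Phi_*(\delta u_2)\big]\,\delta1_{\{w>0\}}\,dx\,d\nu_*\,dt=0 .
$$
The integrand is positive wherever $\delta1_{\{w>0\}}\ne0$. So for a.e. $t$, the set $\{w(t)>0\}$ is invariant, up to null sets, under $\nu_*$-a.e. translation. The translations with this property form a closed subgroup, which must be $\ren$. Thus $w(t)$ has one sign and zero integral, and $w\equiv0$.

(ii) {\sl Existence and attraction.} The orbits of $\Sigma$ are relatively compact, by Proposition \ref{comp} for the pair $(\Phi_*,\nu_*)$. Their limit points are bounded, by \eqref{smooth}. Let $f$ and $g$ have equal mass. Then $\|\Sigma_\lambda f-\Sigma_\lambda g\|_1$ decreases to a limit. A pair of limit points, taken along the same sequence, keeps this distance under the flow. By (i), the limit is zero.

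Taking $g=\Sigma_{\lambda'}f$, we see that every limit point of the orbit of $f$ is fixed by every $\Sigma_{\lambda'}$. Taking for $g$ this fixed point gives attraction and uniqueness.

The formula for $F_M$ follows from uniqueness and the scaling $u\mapsto Mu(x,M^{p-2}t)$. Clearly $F=F_1\ge0$. Applying \eqref{smooth} to $U_1$ and its translates shows that $F$ is uniformly continuous. Being integrable, it vanishes at infinity.

(iii) {\sl Positivity.} Suppose that $F(x_0)=0<F(x_0+z_0)$ with $z_0\in\supp\nu_*$. Choose small $r,c>0$ and $0\le\zeta_0,\zeta_1\in C_c^\infty$ with disjoint supports, such that $\zeta_0(x_0)>0$, $\supp\zeta_0\subset B_r(x_0)$, $\zeta_1=c$ on $B_{2r}(x_0+z_0)$, and $\zeta_1\le U_1(t)$ for $t$ near $1$. Put $Z=\zeta_1+\eta(t-1)\zeta_0$.

Since $|\Phi_*(\delta_z\zeta_0)+\Phi_*(\delta_{-z}\zeta_0)|\le C\chi_1(z)^p$, the left-hand side of \eqref{eq}, evaluated for $Z$ on $\supp\zeta_0$, is at most
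$$
C\eta+C\eta^{p-1}-2^{2-p}c^{p-1}\nu_*(B_r(z_0)).
$$
This is negative for small $\eta$. The function $(Z-U_1)_+$ is supported in $\supp\zeta_0$, and testing with it gives $U_1\ge Z$ for $t>1$ near $1$. Then $U_1(t^\beta x_0,t)>0$, which contradicts $F(x_0)=0$. So the nonempty set $\{F>0\}$ is invariant under translation by $\supp\nu_*$, and it is all of $\ren$.

\subsection{The case $s=1$}

Here we use the entropy method, as in \cite{DD,Ag}. By Lemma \ref{rv}, $(\nabla W(\xi)-\nabla W(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^p$. The function $P$ in \eqref{bar} satisfies $\nabla W(\nabla P)=\beta x$, and $(1-q)(p-1)=1$. Hence $\nabla W(\nabla F_M)=-\beta xF_M$. So $F_M$ is a steady state of
$$
v_\tau=\operatorname{div}\big(\nabla W(\nabla v)+\beta xv\big),
$$
which is the equation of $v(\tau)=\Sigma_{e^{\beta\tau}}f$. By density we take $f\in C_c$. Comparison with $\pm F_{M'}$, for $M'$ large, bounds $v$ and its support.

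Let $f\ge0$. Test with $(v+\eta)^q/q+P$ and let $\eta\downarrow0$. The nonnegative quantity $\int\big(\frac{v^{q+1}}{q(q+1)}+Pv\big)$ decreases at the rate
$$
\int_{\{v>0\}}v^{q-1}\big(\nabla W(\nabla v)-\nabla W(-v^{1-q}\nabla P)\big)\cdot\big(\nabla v+v^{1-q}\nabla P\big)\ge c\,\|\nabla v+v^{1-q}\nabla P\|_p^p .
$$
Along some sequence $\tau_n\to\infty$, therefore, $v(\tau_n)\to g$ in $L^1$ with $\nabla g=-g^{1-q}\nabla P$. Thus $g$ is Lipschitz, and $g^q/q+P$ is constant on each component of $\{g>0\}$. Each component is then a set $\{P<C\}$, so there is only one and $g=F_M$. Since $\|v(\tau)-F_M\|_1$ is nonincreasing, it tends to zero.

If $f$ changes sign, the masses of $v_\pm(\tau)$ decrease to limits $M_\pm$. The solution starting from $v_+(\tau_1)$ lies above $v_+$, at an $L^1$ distance at most $\int v_+(\tau_1)-M_+$. Letting $\tau_1\to\infty$ we get $v_+\to F_{M_+}$, and in the same way $v_-\to F_{M_-}$. As $v_+v_-=0$, one of $M_\pm$ is zero. Proposition \ref{attr} is proved.

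\section{Precise tail behaviour}\label{sec5}

The next lemma says that mass reaches distant regions mainly by a single long jump. Its uniformity with respect to the equation will be essential in Section \ref{sec7}.

\begin{lemma}\label{jump}
Let $\varphi\in\T$ vanish on $B_{4/\ell}$ and be constant outside $B_{\ell/4}$, with $\ell\ge4$. Let $v\ge0$ be a solution with $1+I_1+\|v(0)\|_1+\|v(0)\|_\infty\le A$. Assume that $|\Phi(b)-\Phi_*(b)|\le\eta|b|$ for $|b|\le A$, where $0<\eta\le1$. For $L\ge1$ put
$$
H=\int_0^1\!\!\int v^{p-1}dx\,dt,\qquad m=\sup_{t\le1}\int v\chi_L,\qquad a=\sup_{t\le1}\int_{L/\ell\le|x|\le\ell L}v .
$$
Then, with $C$ depending only on $\varphi,\ell,A,p,\ve,K_\ve$,
$$
\Big|\int\big(v(1)-v(0)\big)\varphi_L-H\int\varphi_L\,d\nu\Big|\le C(\eta+m)\,\nu(|z|>L/\ell)+C(\eta+\eta^{-p}I_L)\,a .
$$
\end{lemma}

\begin{proof}
We split \eqref{weak2} into long jumps, $|z|>L/\ell$, and short ones. Write $n=\nu(|z|>L/\ell)$.

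(i) By symmetry the long jumps contribute
$$
\int_0^1\!\!\int_{|z|>L/\ell}\int\Phi\big(v(x)-v(x+z)\big)\,\varphi_L(x+z)\,dx\,d\nu\,dt .
$$
Replace in turn $\Phi$ by $\Phi_*$, $v(x+z)$ by $0$, and $\varphi_L(x+z)$ by $\varphi_L(z)$. Since $|\varphi_L|\le C\chi_L$ and $|\varphi_L(x+z)-\varphi_L(z)|\le C\chi_L(x)$, the errors are at most $C\eta n$, $Cmn$ and $Cmn$. What remains is $H\int\varphi_L\,d\nu$.

(ii) If $z$ is short and $\delta\varphi_L\ne0$, both $x$ and $x+z$ lie in the annulus $3L/\ell\le|x|\le\ell L/4+L/\ell$. Let $0\le\zeta\le1$ equal $1$ there, vanish at distance $L/\ell$ from it, and satisfy $|\delta\zeta|\le C\chi_L(z)$. Put $\bar\zeta=\max\{\zeta(x),\zeta(x+z)\}$ and
$$
X=\int_0^1\!\!\iint\bar\zeta^{\,p+1}\,\Phi(\delta v)\,\delta(v^\theta)\,d\mu\,dt ,
$$
which is finite by Lemma \ref{flux}. By \eqref{young}, the short jumps contribute at most $C\eta X+C\eta^{-p}I_La$. It remains to show that $X\le C(a+n)$.

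Test with $\zeta^{p+1}g_j(v)$, where $g_j$ is as in Lemma \ref{flux}. The product rule gives $\delta(\zeta^{p+1}g_j(v))=\bar\zeta^{\,p+1}\delta g_j(v)+O(\bar\zeta^{\,p}\chi_L(z))$. Letting $j\to\infty$,
$$
X\le Ca+C\int_0^1\!\!\iint\bar\zeta^{\,p}\,|\Phi(\delta v)|\,\chi_L(z)\,d\mu\,dt .
$$
Apply \eqref{young} with a small multiple of $\bar\zeta$ in place of $\eta$. The last term is at most
$$
\frac X2+C\int_0^1\!\!\iint_{\{\bar\zeta>0\}}\bar v\,\Psi(\chi_L(z))\,d\mu\,dt\le\frac X2+C(aI_L+n).
$$
Here we used that both ends of a short jump with $\bar\zeta>0$ lie in $\{L/\ell\le|x|\le\ell L\}$. Since $I_L\le A$, the bound on $X$ follows.
\end{proof}

For an integrable $G\ge0$ we shall write
$$
\Delta_L(\varphi)=\int(D_{1/2}G-G)\varphi_L=\int G\,(\varphi_{L/2}-\varphi_L),\qquad a_k=\int_{2^k\le|x|<2^{k+1}}G .
$$
We fix $\psi(x)=\min\{3,(\log_2 2|x|)_+\}\in\T$. Then $\psi\ge1$ for $|x|\ge1$, and $\Delta_{2^k}(\psi)\ge a_k$.

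\begin{proof}[End of the proof of Theorem \ref{thm1}]
Take $G=F$ and $b=2^{1/\beta}-1$. Apply the lemma to $v(t)=U_1(1+bt)$, for which $\nu=b\nu_*$ and $v(1)=D_{1/2}F$. Since $\int U_1^{p-1}dx=t^{\sigma\beta-1}\int F^{p-1}$, we have $bH=(2^\sigma-1)c_*$. Here $\eta$ is arbitrary, and $m,I_L\to0$ as $L\to\infty$. Hence
\begin{equation}\label{dl}
\Delta_L(\varphi)=(2^\sigma-1)c_*L^{-\sigma}\int\varphi\,d\nu_*+o\Big(L^{-\sigma}+\int_{L/2\ell\le|x|\le\ell L}F\Big).
\end{equation}
With $\varphi=\psi$ this gives $a_k\le C2^{-k\sigma}+o(1)\sum_{|i|\le i_0}a_{k+i}$ for a fixed $i_0$. The finite numbers $Q_j=\sup_{k\ge0}\min\{j,2^{k\sigma}\}a_k$ therefore satisfy $Q_j\le C+Q_j/2$, with $C$ independent of $j$. So $a_k\le C2^{-k\sigma}$, and the error in \eqref{dl} is $o(L^{-\sigma})$. Since $\int F\varphi_L=\sum_{i\ge1}\Delta_{2^iL}(\varphi)$, we obtain \eqref{tail}.

In the model case $F$ is radially decreasing by \cite[Theorem 1.1]{V1}. The monotone density theorem then turns \eqref{tail} into the pointwise statement.
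\end{proof}

\section{Asymptotic behaviour}\label{sec6}

We prove Theorem \ref{thm2}. Changing $R(t)$ by a factor $1+o(1)$ does not affect the statement. So we must show that $v_R(1)\to F_M$ as $R\to\infty$.

(i) {\sl Convergence in $L^1$.} By contraction it is enough to treat bounded data, for which the modification of $\Phi$ is harmless. We argue as in the stability method of \cite{GV}. Let $\Omega$ be the set of limit points of $v_R(1)$. By Proposition \ref{comp} it is nonempty and compact, and its elements have mass $M$. For $\lambda>1$,
$$
v_R(1)=D_\lambda S^{R/\lambda}_\tau v_{R/\lambda}(1),\qquad\tau=\frac{T(R)}{T(R/\lambda)}-1\to\lambda^{1/\beta}-1 .
$$
Passing to the limit along subsequences with Lemma \ref{mosco}, we get $\Omega\subset\Sigma_\lambda\Omega$ for every $\lambda$. Proposition \ref{attr} then gives $\Omega=\{F_M\}$. By the regular variation of $T$, it also follows that $v_R(\tau)\to U_M(\tau)$ in $L^1$, uniformly for $1/2\le\tau\le1$.

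(ii) {\sl Uniform convergence.} We prove the upper bound; the lower one follows by changing $u$ into $-u$. Given $k>0$, take a Lipschitz $\phi$ with compact support and $|\phi-F_M|\le k$. By continuity there is $d\in(0,1/2)$ such that $U_{M'}(\tau)\le\phi+2k$ whenever $|M'-M|\le d$ and $1-d\le\tau\le1$.

In case (a), choose $g\in\mathcal W$ with $g\ge u_0$, and then $\kappa$, so that the function $g_0$ of \eqref{env} has mass $M'\le M+d$. Put
$$
w_j=v^j-\phi_j,\qquad\phi_j(x)=\min_{|y|\le2^{-j}\kappa\varrho}\phi(x+y).
$$
These functions satisfy \eqref{nest} and \eqref{cac} with constants independent of $R$, and $w_j\ge v_R-\phi$. For large $R$ we have $\phi_0\ge\phi-k$, so $\{w_0>4k\}\subset\{v^0-U_{M'}>k\}$. By (i), the measure of this set tends to zero uniformly on $[1-d,1]$. Lemma \ref{dg} gives $v_R(1)\le\phi+5k\le F_M+6k$ for large $R$.

In case (b), shift time so that $u_0$ is bounded. The same argument applies with $\varrho=0$ and $w_j=v_R-\phi$ for all $j$. \qed

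\section{Necessity of the conditions}\label{sec7}

We prove Theorem \ref{thm3}. Let $G\ge0$ be the limit of $D_{r(t)}u(t)$. Its mass $M$ is positive.

\subsection{Choice of the scales}

We may assume that $r$ is continuous. Indeed, take times $s_j\uparrow\infty$ such that the $L^1$ oscillation of $u$ on $[s_j,s_{j+1}]$ tends to zero. Then $D_{r(s_{j+1})/r(s_j)}G\to G$, which forces $r(s_{j+1})/r(s_j)\to1$, and we interpolate linearly.

For large $R$, let $t_1$ be the first time at which $r=2R$, and let $t_0$ be the last earlier time at which $r=R$. Then $t_0\to\infty$ with $R$. Define $h(R)$ by requiring $T(R)=t_1-t_0$ in \eqref{resc}. Since $D_Ru(t_0)\to G$, contraction gives, in $L^1$,
\begin{equation}\label{orb}
S^R_1G\to D_{1/2}G,\qquad\sup_{0\le\tau\le1}\operatorname{dist}\big(S^R_\tau G,\{D_\rho G:\tfrac12\le\rho\le1\}\big)\to0 .
\end{equation}

\subsection{The limit is bounded}

We verify \eqref{C}. Let $\phi_e(x)=\arctan|x\cdot e|$. By strict monotonicity and compactness of the sphere, $\int(D_{1/2}G-G)\phi_e\ge c_2>0$ for all unit $e$. Fix a bounded $g$ with $0\le g\le G$ and $\|G-g\|_1\le\min\{M,c_2\}/10$, and put $v(\tau)=S^R_\tau g$. By \eqref{orb} there is a ball $B$, of diameter $d$, with $\int_Bv(\tau)\ge3M/4$ for all $\tau\le1$ and all large $R$.

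(i) Given $z$, let $k=\lceil d/|z|\rceil$. The ball $B+kz$ is disjoint from $B$, so it carries mass at most $M/4$. Hence $\int_{B+jz}|\delta_zv|\ge M/2k\ge c\chi_1(z)$ for some $j<k$. Jensen's inequality gives $\int\Psi_R(\delta_zv)\,dx\ge c\Psi_R(\chi_1(z))$. Therefore $c\Lambda_R\le\J_R(v(1))\le\|g\|_2^2$.

(ii) For large $R$ we have $\int(v(1)-g)\phi_e\ge c_2/2$. Identity \eqref{weak2} and Lemma \ref{flux}, with $b=\min\{1,|z\cdot e|\}$, give the second inequality of \eqref{C}.

(iii) Apply Lemma \ref{jump} to $v$ with $\varphi=\psi$. By \eqref{unif}, any fixed $\eta$ is admissible for large $R$, and $H\ge c$ by the choice of $B$. Since $v\le S^R_\tau G$, we have $\limsup_Rm\le\int G\chi_{L/2}$. Both $a$ and $\int v(1)\psi_L$ are at most $Cm$. Thus, for $L\ge\ell$,
$$
n(L)\le C\eta+C\eta^{-p}\int G\chi_{L/2},
$$
and $n(L)\to0$.

Now Proposition \ref{decay} applies. Since $t_1\ge T(R)$, it gives $\|D_Ru(t_1)\|_\infty\le C$. Hence $G$ is bounded.

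\subsection{Identification of the measure}

We can now apply Lemma \ref{jump} to $S^R_\tau G$ itself. Its constant $H=H_R$ lies between two positive numbers. Put
$$
q_k=a_k+n(2^k),\qquad e_k(\varphi)=\limsup_{R\to\infty}\Big|H_R\int\varphi_{2^k}\,d\nu_R-\Delta_{2^k}(\varphi)\Big| .
$$
The upper limits in $R$ of $m$ and $I_L$ tend to zero as $L\to\infty$, and $\eta$ is arbitrary. So the lemma and \eqref{orb} give, as $k\to\infty$,
\begin{equation}\label{ek}
e_k(\varphi)\le o(1)\sum_{|i|\le i_0}q_{k+i},\quad|\Delta_{2^k}(\varphi)|\le C\sum_{|i|\le i_0}q_{k+i},\quad q_k\le C\big(\Delta_{2^k}(\psi)+e_k(\psi)\big),
\end{equation}
where $i_0$ and $C$ depend on $\varphi\in\T$. There are two cases.

\medskip
\noindent$\bullet$ {\sl Case 1: $\sup_kb^kq_k=\infty$ for some $b>1$.} We select good scales in the manner of P\'olya peaks. Let $k_j$ maximize $q_kb^{-|k-j|}$ over $k\ge0$. Then $q_{k_j}>0$, and $q_k\le b^{|k-k_j|}q_{k_j}$ for all $k\ge0$. If the $k_j$ were bounded we would have $q_j\le Cb^{-j}$. So $k_j\to\infty$ along a subsequence. For these $k=k_j$, \eqref{ek} gives
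$$
e_k(\varphi)=o(q_k),\qquad|\Delta_{2^k}(\varphi)|\le Cq_k,\qquad\Delta_{2^k}(\psi)\ge cq_k .
$$
The unknown factor $H_R/h(R)$ cancels in quotients. Writing $r=2^{k_j}R$, we obtain
$$
\limsup_{r\to\infty}\left|\frac{\int\varphi_r\,d\nu}{\int\psi_r\,d\nu}-\frac{\Delta_{2^{k_j}}(\varphi)}{\Delta_{2^{k_j}}(\psi)}\right|\longrightarrow0\qquad\text{as }j\to\infty .
$$
The first quotient does not depend on $j$. It therefore has a finite limit as $r\to\infty$, for every $\varphi\in\T$.

Using one large $k=k_j$, we also see that $c\le\int\psi_{2^k}d\nu_R\le\int\psi\,d\nu_R\le C$ for large $R$. So we may replace $h(R)$ by $\int\psi_R\,d\nu$ without losing \eqref{C}. By the Riesz theorem and the last condition of \eqref{C}, there is then a symmetric measure $\nu_*$ with $\int\psi\,d\nu_*=1$ and $\int\varphi\,d\nu_R\to\int\varphi\,d\nu_*$ for all $\varphi\in\T$.

In particular, $h(\lambda R)/h(R)=\int\psi_\lambda\,d\nu_R$ has a finite limit for every $\lambda>0$. Thus $h$ varies regularly with some index $-\sigma$, and $\nu_*(\lambda E)=\lambda^{-\sigma}\nu_*(E)$. The bound on $\Lambda_R$ gives $\int\chi_1^p\,d\nu_*<\infty$, so $0<\sigma<p$. Hence $\nu_*$ has the polar form \eqref{stable} with $s=\sigma/p$.

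Finally, \eqref{small} and the last condition of \eqref{C} allow us to pass to the limit in the second one. This shows that $\nu_*$ is not carried by a hyperplane. So (A$_s$) holds.

\medskip
\noindent$\bullet$ {\sl Case 2: $b^kq_k\to0$ for every $b$.} By \eqref{hdec}, $n(2L)\ge c\,n(L)$ for all $L>0$. This is compatible with the decay of $q_k$ only if $n\equiv0$, which is the first part of (A$_1$).

By \eqref{C}, every sequence $R\to\infty$ has a subsequence along which the measures $\varpi_R$ of Lemma \ref{rv} converge and (A$_1$) holds with some $W$. Lemma \ref{mosco} and \eqref{orb} give $S^*_1G=D_{1/2}G$. In other words, $G$ is a fixed point of the map $\Sigma_2$ associated with $W/(2^{1/\beta}-1)$, where $\beta$ is taken with $s=1$. Iterating $\Sigma_2$ and using Proposition \ref{attr}, we see that $G$ is the corresponding profile \eqref{bar}. That formula determines $W^*$ near the origin, and hence $W$ by homogeneity. So $W$ does not depend on the subsequence, and (A$_1$) holds.

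\subsection{The lattice obstruction}

If (NL) fails, there is $\xi\ne0$ such that $\xi\cdot z\in2\pi\mathbb Z$ on $\supp\nu$. By \eqref{weak2}, $\int u(t)\cos(\xi\cdot x)\,dx$ is constant. It is positive if $u_0\ge0$ is concentrated near the origin. On the other hand, if $D_{r(t)}u(t)$ converges in $L^1$ with $r(t)\to\infty$, this integral tends to zero by the Riemann--Lebesgue lemma. This contradiction completes the proof of Theorem \ref{thm3}. \qed

\section{Final comments}

\noindent$\bullet$ The characterization concerns the measure. Regular variation of $\Phi$ is a standing hypothesis, and we have not proved that it is necessary.

\noindent$\bullet$ The restriction $p>2$ is used in \eqref{young} and in Lemma \ref{dg}, among other places. For $p<2$ the tail of the profile need not follow the kernel \cite{V2}, so the converse would require a different argument.

\noindent$\bullet$ We have considered scalar dilations only. Measures with different orders in different directions would call for matrix normalizations.

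\end{document}
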